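# The optimal decay weight for the linearized Taylor–Couette flow outside a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhang and Zhang proved decay with weights $(1+\kappa t/r^2)^q$ for the linearized Taylor–Couette flow outside a disk, and asked whether the weight $e^{c\kappa t/r^2}$ is possible. We characterize all nondecreasing weights $W(\nu t/r^2)$ for which their estimate holds. In particular, the answer is no, and the exact range of powers is $2q<\operatorname{Re}\sqrt{k^2+ikB/\nu}$. At high Reynolds number we find the best uniform weight, with the sharp constant in the exponent. It is exponential until $\kappa t/r^2$ is of order $\sqrt\beta\log\beta$, where $\beta=|kB|/\nu$, and polynomial afterwards.

## 1. Introduction

Let $\nu>0$, $B\in\mathbb R$ and $k\in\mathbb Z\setminus\{0\}$. The $k$-th angular mode of the vorticity, linearized at the Taylor–Couette flow and normalized as in [1], solves

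$$
\partial_tw+\mathcal Tw=0,\qquad \mathcal T=-\nu\Big(\partial_r^2-\frac{k^2-1/4}{r^2}\Big)+\frac{ikB}{r^2},\qquad w|_{r=1}=0, \tag{1}
$$

with $w(0)=w_0\in L^2_r:=L^2((1,\infty),dr)$. Put $\beta=|kB|/\nu$ and $\kappa=\nu^{1/3}|kB|^{2/3}=\nu\beta^{2/3}$.

### Previous results

The main theorem of Li, Zhang and Zhang [1, Theorem 1.1] states that, for $q\in\mathbb N$ and $\beta\gg(1+q)^3$,

$$
\|(1+\kappa t/r^2)^qw\|_{L^\infty_tL^2_r}+\kappa^{1/2}\|(1+\kappa t/r^2)^qw/r\|_{L^2_tL^2_r}\le C_q\|w_0\|_{L^2_r}. \tag{2}
$$

They show that exponential weights fail for the *forced* equation [1, Theorem 1.2]. They leave open, as Question Q1, whether (2) holds with the weight $e^{c\kappa t/r^2}$. Their sequel [2] proves nonlinear stability with a logarithmic weight. To my knowledge, (2) is the best previous estimate of this type for (1).

Exponential decay is known on bounded annuli [3]. Streamline-dependent decay rates for other shear and radial flows are proved in [4, 5].

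### New results

Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function. Define

$$
m=\sqrt{k^2+i\beta},\qquad a=\operatorname{Re}m=\Big(\frac{\sqrt{k^4+\beta^2}+k^2}{2}\Big)^{1/2},
$$

$$
c_*=2^{-1/3}\alpha_1=1.8557\ldots,\qquad \Lambda=k^2+c_*\beta^{2/3}.
$$

Thus $\nu\Lambda=\nu k^2+c_*\kappa$. A *weight* is a nondecreasing function $W:[0,\infty)\to[0,\infty)$. Let $\mathcal A(W),\mathcal B(W)\in[0,\infty]$ be the best constants, over all solutions of (1), in

$$
\sup_{t>0}\|W(\nu t/r^2)w(t)\|_{L^2_r}\le\mathcal A(W)\|w_0\|_{L^2_r},
$$

$$
(\nu\Lambda)^{1/2}\|W(\nu t/r^2)\,w/r\|_{L^2_tL^2_r}\le\mathcal B(W)\|w_0\|_{L^2_r}.
$$

**Theorem 1 (the optimal weight).** Let

$$
\Psi(\tau)=\min\Big\{\Lambda\tau,\ \frac a2\log(2+a\tau)\Big\}.
$$

For every $\varepsilon\in(0,1)$ there are $\eta,C>0$, depending only on $\varepsilon$, such that the following hold when $k^2\le\eta\beta$, that is, when $\nu|k|\le\eta|B|$.

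(a) $\mathcal A(e^{(1-\varepsilon)\Psi})+\mathcal B(e^{(1-\varepsilon)\Psi})\le C$.

(b) Every weight satisfies $W(\tau)\le2\mathcal A(W)\,e^{(1+\varepsilon)\Psi(\tau)}$ for all $\tau\ge0$.

**Theorem 2 (all parameters).** Let $\nu>0$, $B\in\mathbb R$ and $k\ne0$ be arbitrary, and let $W$ be a weight.

(a) For every $\varepsilon\in(0,1)$ there are $c,C>0$, depending only on $\varepsilon$, such that

$$
\mathcal A(W)^2+\mathcal B(W)^2\le C\int_0^\infty W(\tau)^2\Big[\Lambda e^{-2(1-\varepsilon)\Lambda\tau}+\frac{e^{-ca}}{(1+ca\tau)^{a+1}}\Big]d\tau .
$$

(b) The following equivalences hold:

$$
\mathcal A(W)<\infty\iff\int_1^\infty\frac{W(\tau)^2}{\tau^{a+2}}\,d\tau<\infty,\qquad
\mathcal B(W)<\infty\iff\int_1^\infty\frac{W(\tau)^2}{\tau^{a+1}}\,d\tau<\infty .
$$

**Corollary 3.**

(a) The answer to Q1 is negative: $\mathcal A(e^{c\tau})=\mathcal B(e^{c\tau})=\infty$ for all parameters and all $c>0$.

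(b) Let $W=(1+\Lambda\tau)^q$ with $q\ge0$ real. Then $\mathcal A(W)<\infty$ if and only if $2q<a+1$, and $\mathcal B(W)<\infty$ if and only if $2q<a$. In the latter case,

$$
\mathcal A(W)+\mathcal B(W)\le C_q\big(1+(a-2q)^{-1/2}\big).
$$

(c) Fix $k$ and $c,\theta>0$, and let

$$
W(\nu t/r^2)=\exp\big(c\min\{\kappa t/r^2,\ \theta\sqrt\beta\log\beta\}\big).
$$

If $c<c_*$ and $c\theta<1/(6\sqrt2)$, then $\mathcal A(W)+\mathcal B(W)$ stays bounded as $\beta\to\infty$. If $c>c_*$ or $c\theta>1/(6\sqrt2)$, then $\mathcal A(W)\to\infty$.

Since $a>\sqrt{\beta/2}$, part (b) replaces the hypothesis $\beta\gg(1+q)^3$ in (2) by $\beta\ge2(1+2q)^2$. It also shows that the power $2$ cannot be lowered.

The forced equation has the same threshold.

**Theorem 4.** Fix $\nu,k,B$ and $q\ge0$. There is a constant $C=C(\nu,k,B,q)$ such that

$$
\|(1+\nu t/r^2)^qw/r\|_{L^2_tL^2_r}\le C\|(1+\nu t/r^2)^q\,rF\|_{L^2_tL^2_r}
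$$

for all Dirichlet solutions of $\partial_tw+\mathcal Tw=F$, $w(0)=0$, if and only if $2q<a$.

The first term of $\Psi$ comes from an eigenfunction concentrated at the wall. The second comes from vorticity that diffuses inward from large radii.

Several ideas below are borrowed. The role of the first Airy zero for Schrödinger operators with imaginary potential, and the quasimode method for finding the corresponding eigenvalue, come from Almog and Almog–Henry [6, 7]. Maekawa [8] used Bessel functions of order $m$ for the no-slip problem at small $|B|/\nu$. We also use the Plancherel argument behind the Gearhart–Prüss theorem [9], Kato's smoothing argument [10], and the progressive paths of Liouville–Green theory [11].

## 2. Setting

After complex conjugation and a rescaling of time, we may assume $\nu=1$ and $kB=\beta$. Put $M=|m|$. Then

$$
1\le|k|\le a\le M\le\sqrt2\,a,\qquad \Lambda\le3M^2.
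$$

If $k^2/\beta\to0$, then $\beta\to\infty$ and $\Lambda/\beta\to0$.

Set $r=e^x$ and $w=r^{1/2}u$. Let $\|\cdot\|$ denote the norm of $X=L^2((0,\infty),dx)$, and also the operator norm on $X$. Let $\Pi_b$ be multiplication by $\mathbf 1_{(0,b)}$. We have $\|w\|_{L^2_r}=\|e^xu\|$ and $\|w/r\|_{L^2_r}=\|u\|$. With the Dirichlet condition at $x=0$, define

$$
L_\lambda=-\partial_x^2+m^2+\lambda e^{2x},\qquad H=e^{-2x}L_0,\qquad \mathcal P=e^{2x}\partial_t+L_0 .
$$

The equation $\partial_tw+\mathcal Tw=F$ becomes $\mathcal Pu=f$, where $f=r^{3/2}F$ and $\|f\|=\|rF\|_{L^2_r}$. Its energy identity is

$$
\tfrac12\tfrac d{dt}\|e^xu\|^2+\|u'\|^2+k^2\|u\|^2=\operatorname{Re}\langle f,u\rangle. \tag{3}
$$

We realize $H$ in $X$ through the closed sectorial form

$$
\mathfrak h(u,v)=\int_0^\infty e^{-2x}\big(u'\bar v'-2u'\bar v+m^2u\bar v\big)\,dx
$$

on $\{u\in X:e^{-x}u'\in X,\ u(0)=0\}$. Since

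$$
\operatorname{Re}\mathfrak h(u,u)=\|(e^{-x}u)'\|^2+(k^2-1)\|e^{-x}u\|^2\ge0,
$$

$e^{-tH}$ is an analytic semigroup with $\|e^{-tH}\|\le1$ for $t\ge0$. It extends the solution operator of (1).

We use these classical asymptotics [11].

- As $z\to0$, $I_m(z)\sim(z/2)^m/\Gamma(m+1)$ and $K_m(z)\sim\frac12\Gamma(m)(z/2)^{-m}$.
- As $z\to\infty$ in closed subsectors of $\operatorname{Re}z>0$, $I_m(z)\sim I_m'(z)\sim e^z/\sqrt{2\pi z}$ and $K_m(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$. Also $-zK_m'(z)/K_m(z)=z+\frac12+O(1/z)$.
- As $z\to\infty$ in closed subsectors of $|\arg z|<\pi$, $\operatorname{Ai}(z)\sim e^{-2z^{3/2}/3}/(2\sqrt\pi z^{1/4})$.

Let $\mathcal D$ consist of the functions $u$ with $u(0)=0$ and $e^{nx}u\in H^2(0,\infty)$ for every $n$. Call $\lambda\in\mathbb C\setminus(-\infty,0]$ *regular* if $L_\lambda$ is injective on $\mathcal D$. Equivalently, $K_m(z)\neq0$ for $z=\sqrt\lambda$. In that case $L_\lambda^{-1}$ has the symmetric kernel

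$$
G_\lambda(x,x')=\Big[I_m(zr_<)-\frac{I_m(z)}{K_m(z)}K_m(zr_<)\Big]K_m(zr_>), \tag{4}
$$

where $r_<$ and $r_>$ are the smaller and larger of $r=e^x$ and $r'=e^{x'}$.

This kernel is $O((rr')^{-1/2}e^{-\operatorname{Re}z\,|r-r'|})$. Hence the resolvent $R(\lambda)=(H+\lambda)^{-1}=L_\lambda^{-1}e^{2x}$ exists on $X$, and $L_\lambda^{-1}$ maps compactly supported functions into $\mathcal D$. By transposition,

$$
\|\Pi_bR(\lambda)\|=\|e^{2x}L_\lambda^{-1}\Pi_b\|,\qquad 0<b\le\infty. \tag{5}
$$

In Sections 3 and 4, constants are independent of $k$ and $\beta$.

## 3. Resolvent estimates

**Lemma 5.** Suppose that $1$, $m^2$ and $\lambda\ne0$ lie in a closed sector with vertex $0$ and opening $\pi-\delta$. Then $\lambda$ is regular, and

$$
\|L_\lambda^{-1}\|\le C_\delta M^{-2},\qquad\|R(\lambda)\|\le C_\delta/|\lambda|.
$$

*Proof.* Let $u\in\mathcal D$ and $f=L_\lambda u$. The sector condition gives

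$$
\|u'\|^2+M^2\|u\|^2+|\lambda|\|e^xu\|^2\le C|\langle f,u\rangle|.
$$

Thus $M^2\|u\|\le C\|f\|$, and $v=e^xu$ satisfies $|\lambda|\|v\|^2\le C\|f\|^2$. Next,

$$
\langle f,e^{2x}u\rangle=\|v'\|^2+(m^2-1)\|v\|^2+2i\operatorname{Im}\langle v',v\rangle+\lambda\|e^{2x}u\|^2.
$$

Use the sector condition again and absorb the cross term. This gives

$$
|\lambda|\|e^{2x}u\|^2\le C\|f\|\|e^{2x}u\|+C\|v\|^2.
$$

Hence $|\lambda|\|e^{2x}u\|\le C\|f\|$, and (5) applies. ∎

### The Airy limit

Put $p(y)=1-e^{2y}$. On a half-line $(y_0,\infty)$, let $u$ be a translate of a function in $\mathcal D$, and write

$$
f=-u''+(\mu+Ep)u,\qquad \mu,E\in\mathbb C,\quad\operatorname{Im}E\ge|E|/2>0. \tag{6}
$$

Taking the real part of $i\bar E\langle f,u\rangle$ eliminates $p$ and gives

$$
\|u'\|^2\le2\|f\|\|u\|+2|\mu|\|u\|^2,\qquad\text{and}\qquad \mu\|u\|\le2\|f\|\ \text{ if }\mu\in\mathbb R. \tag{7}
$$

Taking the imaginary part of $\langle f,pu\rangle$ and using $p'=2(p-1)$ gives

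$$
\tfrac12|E|\|pu\|^2\le\big(\|f\|+|\mu|\|u\|+2\|u'\|\big)\|pu\|+2\|u'\|\|u\|. \tag{8}
$$

Let $\sigma=2^{1/3}e^{-i\pi/6}$. Then $\sigma^3=-2i$ and $\operatorname{Re}\sigma^2=2^{-1/3}$.

**Lemma 6.** Consider a sequence of problems (6) on $(y_n,\infty)$ such that

$$
\beta_n\to\infty,\quad E_n/\beta_n\to i,\quad\beta_n^{-2/3}\mu_n\to d,\quad\|u_n\|=1,\quad\|f_n\|=o(\beta_n^{2/3}).
$$

Then $\|pu_n\|=O(\beta_n^{-1/3})$. Moreover, $d=2iY_0-\sigma^2\alpha_j$ for some $j$ and some finite limit point $Y_0$ of $\beta_n^{1/3}y_n$. In particular, $\operatorname{Re}d\le-c_*$.

*Proof.* By (7) and (8), $\|u_n'\|=O(\beta_n^{1/3})$ and $\|pu_n\|=O(\beta_n^{-1/3})$. Extend $U_n(Y)=\beta_n^{-1/6}u_n(\beta_n^{-1/3}Y)$ by zero to $\mathbb R$. These functions are bounded in $H^1(\mathbb R)$. Since $|p(y)|\ge\frac12\min(|y|,1)$, the functions $\min(|Y|,\beta_n^{1/3})U_n$ are bounded in $L^2(\mathbb R)$.

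Along a subsequence, therefore, $U_n\to U$ in $L^2$ and locally uniformly, with $\|U\|=1$, and $\beta_n^{1/3}y_n\to Y_0\in[-\infty,\infty)$. The limit solves $U''=(d-2iY)U$ on $(Y_0,\infty)$.

Since $U$ is square integrable at $+\infty$, it is a nonzero multiple of $\operatorname{Ai}(\sigma Y+d/\sigma^2)$. This function is unbounded as $Y\to-\infty$, where the phase of its argument tends to $5\pi/6$. So $Y_0$ is finite and $U(Y_0)=0$. This means $\sigma Y_0+d/\sigma^2=-\alpha_j$ for some $j$. ∎

**Lemma 7.** For $0<\varepsilon\le\frac12$ there are $\eta,C>0$ with the following property. Suppose $k^2\le\eta\beta$, $\omega>0$ and $0\le\gamma\le(1-\varepsilon)\Lambda\omega/\beta$. Then $\lambda=-\gamma-i\omega$ is regular, and

$$
\|L_\lambda^{-1}\|\le\frac C\Lambda,\qquad\|R(\lambda)\|\le\frac{C\beta}{\Lambda\omega}.
$$

*Proof.* Put $e^{2y}=\omega e^{2x}/\beta$ and $g=\gamma\beta/\omega\in[0,(1-\varepsilon)\Lambda]$. Then $f=L_\lambda u$ has the form (6), with $E=g+i\beta$ and $\mu=k^2-g$. We have $|\mu|\le\Lambda$ and

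$$
\mu\ge\varepsilon\Lambda-c_*\beta^{2/3}\ge-(1-\varepsilon)c_*\beta^{2/3}. \tag{9}
$$

We claim that $\Lambda\|u\|\le C\|f\|$ on $\mathcal D$ when $\eta$ is small. Otherwise there is a sequence with $k_n^2/\beta_n\to0$, $\|u_n\|=1$ and $\|f_n\|=o(\Lambda_n)$. By (7), $\mu_n\le o(\Lambda_n)$, so (9) gives $\Lambda_n=O(\beta_n^{2/3})$. Lemma 6 then applies to a subsequence. But (9) gives $d\ge-(1-\varepsilon)c_*$, a contradiction.

Now (7) gives $\|u'\|\le C\|f\|$, and (8) gives

$$
\beta\|pu\|^2\le C\|f\|\|pu\|+C\|f\|^2/\Lambda.
$$

Since $\Lambda\le\beta$ for small $\eta$, it follows that $\|e^{2y}u\|\le\|u\|+\|pu\|\le C\|f\|/\Lambda$. Apply (5). ∎

### A localized estimate in a fixed sector

Lemma 7 reaches into the left half-plane only by an angle of about $\Lambda/\beta$. After localization we can reach a fixed angle. Let

$$
\Sigma_\delta=\{\lambda\neq0:|\arg\lambda|\le\pi/2+\delta\}.
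$$

**Lemma 8.** For $0<\varepsilon\le\frac12$ there are $\delta\in(0,\varepsilon]$ and $\eta,C>0$ with the following property. Suppose $k^2\le\eta\beta$, $b>0$, $\lambda\in\Sigma_\delta$ and $|\lambda|e^{2b}\le(1-\varepsilon)\beta$. Then $\lambda$ is regular and $\|\Pi_bR(\lambda)\|\le C/|\lambda|$.

*Proof.* By Lemma 5 we may assume $\arg\lambda=-\pi/2-\vartheta$ with $|\vartheta|\le\delta$. Increasing $b$, we may assume $|\lambda|e^{2b}=(1-\varepsilon)\beta$. Define

$$
e^{-2\ell}=1-\varepsilon,\qquad h=\beta^{-1/2}\le\sqrt\eta,\qquad\zeta_0=-\ell-i\vartheta/2,
$$

$$
\mathcal K(\zeta)=K_m(h^{-1}e^{-i\pi/4}e^\zeta),\qquad S(\zeta)=\sqrt{i(1-e^{2\zeta})},\qquad P=-h\mathcal K'/\mathcal K,
$$

with the principal square root. Then $K_m(\sqrt\lambda e^x)=\mathcal K(\zeta_0+x-b)$, and

$$
h^2\mathcal K''=(S^2+k^2/\beta)\mathcal K,\qquad hP'=P^2-S^2-k^2/\beta .
$$

We choose $\delta$ small in terms of $\ell$, and then $\eta$ small in terms of $\ell$ and $\delta$.

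*Step 1: $P$ is close to $S$.* For $0\le s\le\ell/2$, let $\Gamma_s$ run straight from $\zeta_0+s$ to $-\ell/4+i\delta$, and then horizontally to $+\infty$. Let $\dot\zeta$ be its unit tangent.

For small $\delta$ we have $|\arg\dot\zeta|\le\pi/24$, and

$$
|\arg S-\pi/4|\le\pi/24\qquad\text{when }\operatorname{Re}\zeta\le-\ell/4,\ |\operatorname{Im}\zeta|\le\delta. \tag{10}
$$

On the horizontal part, $\operatorname{Re}S^2=e^{2\operatorname{Re}\zeta}\sin2\delta>0$. Hence $\operatorname{Re}(S\dot\zeta)\ge|S|/2$ on every $\Gamma_s$. These paths stay away from the zeros of $S$, and $|S'|=|e^{2\zeta}|/|S|$. So there is $c_0=c_0(\ell,\delta)\in(0,1)$ such that $|S|\ge4c_0(1+|S'|)$ on them.

Take $\eta\le c_0^4$. The difference $Z=P-S$ satisfies

$$
hZ'=2SZ+Z^2-k^2/\beta-hS',
$$

and $Z\to h/2<c_0$ at infinity along $\Gamma_s$. At any point where $|Z|=c_0$, the derivative of $h|Z|$ along the path is at least

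$$
c_0|S|-c_0^2-\eta-h|S'|>0 .
$$

So when the path is followed backward from infinity, $|Z|$ never reaches $c_0$. Thus $\mathcal K$ has no zero on $\Gamma_s$, and

$$
|P-S|\le|S|/4,\qquad\operatorname{Re}(P\dot\zeta)\ge|S|/4\qquad\text{on }\Gamma_s. \tag{11}
$$

*Step 2: decay along the real direction.* We claim that

$$
|\mathcal K(\zeta_0+s)|\le2e^{-cs/h}|\mathcal K(\zeta_0)|,\qquad s\ge0. \tag{12}
$$

For $s\le\ell/2$, (10) and (11) give $\operatorname{Re}P(\zeta_0+s)\ge|S|/4\ge c$, which proves (12).

For $s\ge\ell/2$, let $\zeta^*\in\Gamma_0$ have real part $s-\ell$. By (11),

$$
\log\frac{|\mathcal K(\zeta^*)|}{|\mathcal K(\zeta_0)|}\le-\frac1{4h}\int_{-\ell}^{s-\ell}|1-e^{2y}|^{1/2}dy\le-\frac{c_\ell e^s}h,
$$

where $c_\ell>0$ does not depend on $\delta$.

The vertical segment from $\zeta^*$ to $\zeta_0+s$ has length at most $2\delta$. On it, $h^2|\mathcal K''|\le4e^{2s}|\mathcal K|$. Also $|P(\zeta^*)|\le2e^s$. Gronwall's inequality for $|\mathcal K|+\frac12he^{-s}|\mathcal K'|$ therefore gives

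$$
|\mathcal K(\zeta_0+s)|\le2e^{4\delta e^s/h}|\mathcal K(\zeta^*)|.
$$

Requiring $\delta\le c_\ell/8$ proves (12).

*Step 3: the estimate.* Let $u\in\mathcal D$, with $f=L_\lambda u$ supported in $[0,b]$. For $x\ge b$,

$$
u(x)=u(b)\,\mathcal K(\zeta_0+x-b)/\mathcal K(\zeta_0).
$$

Integration by parts on $(0,b)$ gives

$$
\langle f,u\rangle=h^{-1}P(\zeta_0)|u(b)|^2+\int_0^b\Big(|u'|^2+\big(k^2+\beta S(\zeta_0+x-b)^2\big)|u|^2\Big)dx .
$$

Multiply by $e^{-i\pi/4}$ and take real parts. By (10) and (11), the boundary term is nonnegative, and $\operatorname{Re}(e^{-i\pi/4}S^2)\ge\varepsilon/2$ in the integral. Hence

$$
\|\Pi_bu\|\le Ch^2\|f\|,\qquad\|\Pi_bu'\|\le Ch\|f\|,\qquad|u(b)|^2\le Ch^3\|f\|^2 .
$$

For small $h$, (12) gives $\int_b^\infty e^{4(x-b)}|u|^2dx\le Ch|u(b)|^2$. Thus

$$
\|e^{2x}u\|\le Ch^2e^{2b}\|f\|\le C\|f\|/|\lambda|.
$$

Taking $f=0$ shows that $\lambda$ is regular, and (5) gives the bound. ∎

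### Bounded intervals

The next lemma produces the exact exponent $a$.

**Lemma 9.** Let $b>0$ and $|\lambda|e^{2b}\le M^2/4$.

(a) The problem $L_\lambda u=e^{2x}g$ on $(0,b)$, $u(0)=u(b)=0$, has a unique solution $u=R_b(\lambda)g$. The operator $R_b(\lambda)$ is holomorphic in $\lambda$, and $\|R_b(\lambda)\|\le4e^{2b}/M^2$.

(b) If $L_\lambda\phi=0$ on $(0,b)$ and $\phi(0)=0$, then

$$
\|\Pi_{b'}\phi\|\le Ce^{-a(b-b'-2)}\|\Pi_b\phi\|\qquad\text{for }0<b'\le b-1.
$$

*Proof.* Part (a) follows from the Lax–Milgram theorem, since $\operatorname{Re}[e^{-i\pi/4}(m^2+\lambda e^{2x})]\ge M^2/4$.

For (b), put $J=4\operatorname{Re}(\bar m\phi'\bar\phi)$ and $\mathcal E=2|\phi'|^2+2M^2|\phi|^2\ge|J|$. Then $J(0)=0$ and

$$
J'=2a\mathcal E+4\operatorname{Re}(\lambda\bar m)e^{2x}|\phi|^2\ge2\big(a-|\lambda|e^{2x}/M\big)\mathcal E\ge a\mathcal E .
$$

So $J$ is nonnegative and nondecreasing, and

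$$
2M^2\|\Pi_{b'}\phi\|^2\le J(b')\le e^{-2a(b-1-b')+M/4}J(b-1).
$$

Since $|\phi''|\le2M^2|\phi|$, interpolation on the unit interval $(b-1,b)$ gives

$$
J(b-1)\le\int_{b-1}^b\mathcal E\,dx\le CM^2\|\Pi_b\phi\|^2 .
$$

Combining the last two displays proves (b). ∎

## 4. Upper bounds

**Proposition 10.** For $\varepsilon\in(0,1)$ there are $c,C>0$ such that, for all $k,\beta$ and all $b,t>0$, with $\tau=te^{-2b}$,

$$
\|\Pi_be^{-tH}\|\le CD(\tau),\qquad D(\tau):=e^{-(1-\varepsilon)\Lambda\tau}+e^{-ca}(1+ca\tau)^{-a/2}.
$$

*Proof.* It suffices to prove this for $\varepsilon\le\frac12$, with $(1-\varepsilon)^3$ in place of $1-\varepsilon$.

Let $\delta_1$ be the angle from Lemma 8. Take $\eta\le1$ so small that Lemmas 7 and 8 apply, and that

$$
k^2\le\eta\beta\quad\Longrightarrow\quad\Lambda\le\tfrac14e^{-6}\beta\sin\delta_1. \tag{13}
$$

There are two cases.

- **Case I:** $k^2\le\eta\beta$. Put $\delta=\delta_1$.
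- **Case II:** $k^2>\eta\beta$. Put $\delta=\frac12\arctan\eta$. Then $\arg m^2\le\pi/2-2\delta$, so Lemma 5 applies on all of $\Sigma_\delta$.

In both cases,

$$
\|\Pi_{b'}R(\lambda)\|\le C/|\lambda|\qquad\text{for }b'>0,\ \lambda\in\Sigma_\delta,\ |\lambda|e^{2b'}\le M^2/4. \tag{14}
$$

*Step 1: the contour near the origin.* For $j\ge0$ define

$$
\Theta=\frac\pi2+\delta,\qquad b_j=b+3+j,\qquad s_j=\tfrac14M^2e^{-2b_j},\qquad T=ts_0\sin\delta=c_1M^2\tau,
$$

where $c_1=\frac14e^{-6}\sin\delta$. Let $\mathcal C_j$ be the circular arc from $s_je^{-i\Theta}$ to $s_je^{i\Theta}$ through $s_j$. Let $\mathcal V_j$ be the vertical chord with the same endpoints.

Put $\Phi=\Pi_bR$ and $\Phi_j=\Pi_bR_{b_j}$. On $(0,b_j)$, the functions $(R-R_{b_j})g$ and $(R_{b_{j+1}}-R_{b_j})g$ solve the homogeneous equation and vanish at $0$. Lemma 9 and (14) therefore give

$$
\|\Phi-\Phi_j\|\le Ce^{-a(j+1)}/|\lambda|\qquad(\lambda\in\Sigma_\delta,\ |\lambda|\le s_j),
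$$

$$
\|\Phi_{j+1}-\Phi_j\|\le Ce^{-a(j+1)}/s_{j+1}\qquad(|\lambda|\le s_{j+1}).
$$

Let $\mathcal J_j=\int_{\mathcal C_j}e^{\lambda t}(\Phi-\Phi_j)\,d\lambda$. The first bound shows that $\mathcal J_j\to0$. By Cauchy's theorem, $\mathcal J_j-\mathcal J_{j+1}$ is the sum of

- the integrals of $e^{\lambda t}(\Phi-\Phi_j)$ over the two radial segments joining $\mathcal C_j$ to $\mathcal C_{j+1}$;
- the integral of $e^{\lambda t}(\Phi_{j+1}-\Phi_j)$ over $\mathcal V_{j+1}$.

On all three segments, $t\operatorname{Re}\lambda\le-Te^{-2(j+1)}$. The integral of $e^{\lambda t}\Phi_0$ over $\mathcal C_0$ can be moved to $\mathcal V_0$, where it has norm at most $Ce^{-T}$. Summing over $j$ gives

$$
\Big\|\int_{\mathcal C_0}e^{\lambda t}\Phi\,d\lambda\Big\|\le Ce^{-T}+C\sum_{n\ge1}e^{-an}\exp(-Te^{-2n}).
$$

The sum is at most $2e^{-a}$. It is also at most $C(a/T)^{a/2}$: apply $y^{a/2}e^{-y}\le a^{a/2}y^{1/2}e^{-y/2}$ with $y=Te^{-2n}$. Hence the sum is at most

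$$
C\max\{e^2,c_1a\tau\}^{-a/2}\le C(3+c_1a\tau/2)^{-a/2}.
$$

We have proved

$$
\Big\|\int_{\mathcal C_0}e^{\lambda t}\Phi\,d\lambda\Big\|\le Ce^{-T}+Ce^{-ca}(1+ca\tau)^{-a/2}. \tag{15}
$$

*Step 2: Case I.* Put

$$
s_*=(1-\varepsilon)\beta e^{-2b}\ge s_0,\qquad\omega_*=s_*\cos\delta,\qquad\gamma=(1-\varepsilon)\Lambda\omega_*/\beta .
$$

By (13), $\gamma\le s_*\sin\delta$ and $(1-\varepsilon)^3\Lambda\tau\le\gamma t\le T$. Since $\|e^{-tH}\|\le1$, we may assume $\gamma t\ge1$.

Let $\Gamma$ consist, in order, of

1. the vertical half-line $V$ from $-\gamma-i\infty$ to $-\gamma-i\omega_*$;
2. the horizontal segment from there to $s_*e^{-i\Theta}$;
3. the radial segment from there to $s_0e^{-i\Theta}$;
4. the arc $\mathcal C_0$;
5. the ray from $s_0e^{i\Theta}$ to $\infty e^{i\Theta}$.

By Lemmas 5, 7 and 8, every point on or to the right of $\Gamma$ is regular. For fixed parameters, $R(\lambda)=O(1/|\lambda|)$ at infinity in this region. We may therefore deform the usual contour for an analytic semigroup to obtain

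$$
\Pi_be^{-tH}=\frac1{2\pi i}\int_\Gamma e^{\lambda t}\Phi(\lambda)\,d\lambda,
$$

with an improper integral over $V$.

On pieces 2, 3 and 5 we have $\|\Phi\|\le C/|\lambda|$. Piece 2 contributes at most $Ce^{-\gamma t}$. Pieces 3 and 5 contribute at most $Ce^{-T}$. Piece 4 is covered by (15).

On $V$, Lemma 7 gives $\|R(\lambda)\|\le C/\gamma$. The resolvent identity then gives $\|R(\lambda)g\|\le C\|R(\lambda+2\gamma)g\|$. By Plancherel's theorem,

$$
\int_V\|R(\lambda)g\|^2|d\lambda|\le C\int_0^\infty e^{-2\gamma s}\|e^{-sH}g\|^2ds\le\frac C\gamma\|g\|^2 .
$$

The same bound holds for the adjoints. Integrate by parts using $R'=-R^2$, and use $|\langle R^2g,g_1\rangle|\le\|Rg\|\|R^*g_1\|$. This gives

$$
\Big\|\int_Ve^{\lambda t}R(\lambda)\,d\lambda\Big\|\le\frac{Ce^{-\gamma t}}{\gamma t}\le Ce^{-\gamma t},
$$

which finishes Case I.

*Step 3: Case II.* Use the contour formed by $\mathcal C_0$ and the two rays $\arg\lambda=\pm\Theta$, $|\lambda|\ge s_0$. The rays contribute at most $Ce^{-T}$ if $T\ge1$. For $T\le1$, use $\|e^{-tH}\|\le1$. Since $e^{-T}\le(1+2c_1a\tau)^{-a/2}$, we obtain

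$$
\|\Pi_be^{-tH}\|\le C(1+ca\tau)^{-a/2}. \tag{16}
$$

In Case II we have $a\le C|k|$, so (16) suffices when $|k|$ is bounded in terms of $\varepsilon$. We may thus assume that $|k|$ is so large that $k^2\ge(1-\varepsilon)\Lambda$ and $N:=(\sqrt\varepsilon|k|-1)/2\ge ca$.

Let $u=e^{-tH}u_0$ and $\varphi(t,x)=\min\{(1-\varepsilon)k^2te^{-2x},N\}$. Since $|\varphi_x|\le2N$,

$$
\tfrac12\tfrac d{dt}\|e^\varphi u\|^2\le\int\Big[\varphi_t+e^{-2x}\big((\varphi_x-1)^2-k^2\big)\Big]|e^\varphi u|^2dx\le0 .
$$

Hence $\|\Pi_be^{-tH}\|\le e^{-(1-\varepsilon)^2\Lambda\tau}+e^{-ca}$. Combine this with (16), using

$$
\min\{e^{-ca},(1+ca\tau)^{-a/2}\}\le(1+c+ca\tau/2)^{-a/2}.
$$

The result follows with a smaller $c$. ∎

We now pass to the norms in the theorems. Write $\mathcal A_\tau=\mathcal A(\mathbf 1_{[\tau,\infty)})$ and $\mathcal B_\tau=\mathcal B(\mathbf 1_{[\tau,\infty)})$.

**Proposition 11.** For $\varepsilon\in(0,1)$ there are $c,C>0$ such that, with $D$ as above,

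$$
(1+\Lambda\tau)^{1/2}\mathcal A_\tau+\mathcal B_\tau\le CD(\tau),\qquad\tau\ge0 .
$$

*Proof.* We first show that $u=e^{-tH}u_0$ satisfies

$$
\Lambda\|u\|_{L^2X}^2\le C\|e^xu_0\|^2, \tag{17}
$$

where $L^2X=L^2((0,\infty);X)$. For large $\beta$ this is in [1]. Here is a short proof for all $\beta$.

We have $\|L_{i\omega}^{-1}\|\le C/\Lambda$ for real $\omega\ne0$. If $k^2/\beta$ is small, this follows from Lemmas 5 and 7. Otherwise $\Lambda\le Ck^2$, and it follows from $\operatorname{Re}\langle L_{i\omega}v,v\rangle\ge k^2\|v\|^2$.

Let $\mathcal Pv=f$ and $v(0)=0$. Plancherel's theorem gives $\|v\|_{L^2X}\le C\Lambda^{-1}\|f\|_{L^2X}$. Then (3) gives $\|e^xv(t)\|^2\le C\Lambda^{-1}\|f\|_{L^2X}^2$. Since $H$ is symmetric for the bilinear pairing with weight $e^{2x}$,

$$
\int_0^\infty v(t)\,u_0\,e^{2x}dx=\int_0^t\!\!\int_0^\infty f(s)\,u(t-s)\,dx\,ds .
$$

Duality proves (17).

Now let $\tau>0$ and $\chi_t=\mathbf 1_{\{e^{2x}\le t/\tau\}}$. By Proposition 10,

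$$
\|\chi_tu(t)\|\le CD((1-\varepsilon)\tau)\,\|u(s)\|\qquad(0\le s\le\varepsilon t).
$$

Take $s=\varepsilon t$, square, and integrate in $t$. With (17), this gives $\mathcal B_\tau\le CD((1-\varepsilon)\tau)$.

Averaging over $s$ instead gives

$$
\|\chi_te^xu(t)\|^2\le\frac t\tau\cdot\frac{CD((1-\varepsilon)\tau)^2}{\varepsilon t}\|u\|^2_{L^2X}\le\frac{CD((1-\varepsilon)\tau)^2}{\Lambda\tau}\|e^xu_0\|^2 .
$$

When $\Lambda\tau\le1$, use the bounds $\mathcal A_\tau\le1$ from (3) and $\mathcal B_\tau\le C$ from (17). Finally, rename $\varepsilon$ and $c$. ∎

## 5. Lower bounds

**Lemma 12 (the wall).** For every $\varepsilon>0$ there is $\eta>0$ such that $k^2\le\eta\beta$ implies

$$
\mathcal A_\tau\ge\tfrac12e^{-(1+\varepsilon)\Lambda\tau}\qquad\text{for all }\tau\ge0.
$$

*Proof.* It suffices to show that the bound eventually holds along any sequence with $k^2/\beta\to0$. Put $E(d)=m^2-\beta^{2/3}d$, so that

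$$
L_{-E(d)}=-\partial_x^2+\beta^{2/3}d+E(d)p(x).
$$

Let $d_*=-\sigma^2\alpha_1$, and fix $0<\varrho<\alpha_2-\alpha_1$. By Lemma 6 with $y_n=0$, eventually

$$
\|L_{-E(d)}u\|\ge c\beta^{2/3}\|u\|\qquad\text{for }u\in\mathcal D,\ |d-d_*|=\varrho .
$$

Suppose $-E(d)$ were regular throughout the disk $|d-d_*|\le\varrho$. The maximum principle for $L_{-E(d)}^{-1}$ would then give the same bound at $d_*$.

However, $u=\operatorname{Ai}(\sigma\beta^{1/3}x-\alpha_1)$ belongs to $\mathcal D$ and satisfies

$$
|L_{-E(d_*)}u|=|E(d_*)p+2i\beta x|\,|u|\le\big(o(\beta)\,x+C\beta x^2e^{2x}\big)|u| .
$$

Rescaling $x$ shows that $\|L_{-E(d_*)}u\|=o(\beta^{2/3})\|u\|$. So eventually $H$ has an eigenvalue $E=E(d)$ with $|d-d_*|<\varrho$, and an eigenfunction $\psi\in\mathcal D$. In particular, $\operatorname{Re}E\le(1+\varrho)\Lambda$.

By (7) and (8), $\|p\psi\|\le C\beta^{-1/3}\|\psi\|$. Since $e^x\le C_\varrho|p(x)|$ for $x\ge\varrho$, eventually

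$$
\|\Pi_\varrho e^x\psi\|\ge\tfrac12\|e^x\psi\|.
$$

Test the definition of $\mathcal A_\tau$ on the solution $e^{-Et}\psi$ at time $t=e^{2\varrho}\tau$. This gives

$$
\mathcal A_\tau\ge\tfrac12\exp\big(-e^{2\varrho}(1+\varrho)\Lambda\tau\big).
$$

Choose $\varrho$ so that $e^{2\varrho}(1+\varrho)\le1+\varepsilon$. ∎

**Lemma 13 (the far field).** For all parameters and every weight $W$,

$$
\int_0^\infty W(\tau)^2\tau^{-a-2}e^{-1/(4\tau)}d\tau\le8^{a+1}\Gamma(a+1)\,\mathcal A(W)^2, \tag{18}
$$

$$
\int_0^\infty W(\tau)^2\tau^{-a-1}e^{-1/(2\tau)}d\tau\le C_a\,\mathcal B(W)^2. \tag{19}
$$

*Proof.* By monotone convergence we may assume that $W$ is bounded. The function

$$
v(t,r)=r^m(1+t)^{-m-1}e^{-r^2/(4(1+t))}
$$

solves $v_t=v_{rr}+v_r/r-m^2v/r^2$ for $r>0$. That is, $\mathcal Pv=0$. The same is true of $v_n(t,r)=n^{-1}v(t/n^2,r/n)$, and

$$
\int_0^\infty|v_n(0,r)|^2r\,dr=2^a\Gamma(a+1).
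$$

Let $\chi(x)\in[0,1]$ be smooth, vanish near $x=0$, and equal $1$ for $x\ge1$. Then $f_n=\mathcal P(\chi v_n)$ is supported in $0\le x\le1$, and

$$
|f_n|\le C_mn^{-1-a}(1+t/n^2)^{-a-1}.
$$

Thus $\|f_n\|_{L^2X}\to0$. Let $u_n$ be the unforced solution with datum $\chi v_n(0)$. By (3),

$$
\sup_t\|e^x(u_n-\chi v_n)\|+\|u_n-\chi v_n\|_{L^2X}\to0 .
$$

Apply the definitions of $\mathcal A(W)$, at time $t=n^2$, and of $\mathcal B(W)$ to $u_n$. Undo the scaling, which preserves $t/r^2$, and let $n\to\infty$. We obtain

$$
\int_0^\infty W(r^{-2})^2|v(1,r)|^2r\,dr\le2^a\Gamma(a+1)\mathcal A(W)^2,
$$

$$
\Lambda\int_0^\infty\!\!\int_0^\infty W(t/r^2)^2|v|^2\,\frac{dr}r\,dt\le2^a\Gamma(a+1)\mathcal B(W)^2 .
$$

The substitution $\tau=r^{-2}$ turns the first inequality into (18). In the second, put $\tau=t/r^2$ and use

$$
|v|^2\ge t^a(1+t)^{-2a-2}\tau^{-a}e^{-1/(2\tau)}.
$$

This gives (19). ∎

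## 6. Proofs of the main results

The superlevel sets of a weight are half-lines. So if $\mathcal A_\tau^2\le Q(\tau)$, with $Q$ continuous and decreasing to $0$, the layer-cake formula gives

$$
\mathcal A(W)^2\le\int_0^\infty W^2\,(-dQ). \tag{20}
$$

The same holds for $\mathcal B$.

**Proof of Theorem 2.** For (a), use Proposition 11 and apply (20) with

$$
Q=C\big[e^{-2(1-\varepsilon)\Lambda\tau}+e^{-2ca}(1+ca\tau)^{-a}\big].
$$

The factor $a^2$ produced by differentiation is absorbed, since $a^2e^{-ca}\le C$.

For (b), fix the parameters. Proposition 11 gives $\mathcal A_\tau^2\le C(1+\tau)^{-a-1}$ and $\mathcal B_\tau^2\le C(1+\tau)^{-a}$. Sufficiency follows from (20), and necessity from Lemma 13. ∎

**Proof of Theorem 1.** (a) Apply Proposition 11 with $\varepsilon/2$. Choose $s_1$ so that $1+cs\ge(2+s)^{1-\varepsilon/2}$ for $s\ge s_1$. Take $\eta$ so small that $s_1\Lambda\le ca^2$. Then $\Lambda\tau\le ca$ whenever $a\tau\le s_1$.

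In both ranges of $a\tau$ we get $D\le2e^{-(1-\varepsilon/2)\Psi}$. By (20),

$$
\mathcal A(e^{(1-\varepsilon)\Psi})^2+\mathcal B(e^{(1-\varepsilon)\Psi})^2\le C\int_0^\infty e^{-\varepsilon\Psi}d\Psi\le C/\varepsilon .
$$

(b) Since $W(\tau)\mathcal A_\tau\le\mathcal A(W)$, it suffices to show $\mathcal A_\tau\ge\frac12e^{-(1+\varepsilon)\Psi(\tau)}$. If $\Psi(\tau)=\Lambda\tau$, this is Lemma 12.

Otherwise $a\tau\ge a^2\log2/(2\Lambda)$. So both $a$ and $a\tau$ are as large as we wish once $\eta$ is small. By (18) and $\Gamma(a+2)\le(2a)^{a+1}$,

$$
\mathcal A_\tau^2\ge\frac{e^{-1/(4\tau)}}{(8\tau)^{a+1}\Gamma(a+2)}\ge(21a\tau)^{-a-1}\ge(2+a\tau)^{-(1+\varepsilon)a}=e^{-2(1+\varepsilon)\Psi(\tau)}.
$$

This proves (b). ∎

**Proof of Corollary 3.** Part (a) and the equivalences in (b) follow from Theorem 2(b).

For the bound in (b), use Theorem 2(a) with $\varepsilon=\frac12$, together with $1+\Lambda\tau\le Ca(1+ca\tau)$. The first term of the integral is at most $C_q$. The second is at most

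$$
Ce^{-ca}(Ca)^{2q}/(a-2q)\le C_q/(a-2q).
$$

For (c), put $\tau_*=\theta\beta^{-1/6}\log\beta$. Since $a\sim\sqrt{\beta/2}$,

$$
\Psi(\tau_*)=\Big(\min\Big\{c_*\theta,\frac1{6\sqrt2}\Big\}+o(1)\Big)\sqrt\beta\log\beta,\qquad\log W(\tau_*)=c\theta\sqrt\beta\log\beta .
$$

The divergence follows from Theorem 1(b) at $\tau_*$.

Under the hypotheses for boundedness, there is $\varepsilon>0$ such that $\log W(\tau_*)\le(1-\varepsilon)\Psi(\tau_*)$ for all large $\beta$. The function $\Psi$ is concave, increasing and zero at $0$. The function $\log W$ is linear on $[0,\tau_*]$ and constant afterwards. Hence $W\le e^{(1-\varepsilon)\Psi}$ everywhere, and Theorem 1(a) applies. ∎

**Proof of Theorem 4.** Constants may now depend on all parameters. Write $\tau=te^{-2x}$.

*Sufficiency.* Let $2q<a$. By Lemma 5, every $\lambda=i\omega\ne0$ is regular, so $K_m$ has no zeros on the rays $\arg z=\pm\pi/4$. On these rays the asymptotics in Section 2 give

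$$
|I_m(z)K_m(z)|\le C,\qquad|K_m(z)|\asymp|z|^{-a}(1+|z|)^{a-1/2}e^{-\operatorname{Re}z}.
$$

It follows that $|K_m(zr)|\le Cr^{-a}|K_m(z)|$ for $r\ge1$. By (4), uniformly in $\omega$,

$$
|G_{i\omega}(x,x')|\le Ce^{-a|x-x'|}.
$$

Let $\mathcal Pu=f$ and $u(0)=0$. Young's inequality and Plancherel's theorem give

$$
\|e^{-2qx}u\|_{L^2X}\le C\|e^{-2qx}f\|_{L^2X}. \tag{21}
$$

By causality, (21) also holds on every interval $(0,t_1)$.

Lemma 5, (5) and Plancherel's theorem give $\|e^{2x}u_t\|_{L^2X}\le C\|f\|_{L^2X}$. Hardy's inequality in time then gives $\|\tau^{-1}u\|_{L^2X}\le C\|f\|_{L^2X}$.

By density we may take $f\in C_c^\infty((0,\infty)^2)$. Apply (21) to the equation $\mathcal P(t^qu)=t^qf+qe^{2x}t^{q-1}u$. With norms in $L^2((0,t_1);X)$,

$$
\|\tau^qu\|\le C\|\tau^qf\|+C\|\tau^{q-1}u\| .
$$

The left side is finite because $\tau\le t_1$. For every $\epsilon>0$ we have $\tau^{q-1}\le\epsilon\tau^q+C_\epsilon\tau^{-1}$. Absorb the $\epsilon$ term, add the unweighted bound from (3), and let $t_1\to\infty$. This proves the estimate.

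*Necessity.* Suppose the estimate holds, and let $u$ be an unforced solution. Take a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\chi(\tau)u$ has zero initial datum.

The function $\mathcal P(\chi(\tau)u)$ is supported in $1\le\tau\le2$ and is bounded by $C(|u|+|u_x|)$. By (3), its weighted norm is at most $C\|e^xu(0)\|$. The same is true of the weighted norm of $(1-\chi(\tau))u$. The assumed estimate therefore gives $\mathcal B((1+\tau)^q)<\infty$. By Theorem 2(b), $2q<a$. ∎
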